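\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\bf Remark}

\newcommand{\K}{\mathsf{k}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\bs}{\bar\sigma}

\begin{document}

\title[The graded realisation theorem]{Graded Bergman algebras\\ The realisation theorem by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bergman algebra, $\Gamma$-monoid, hereditary ring, non-stable graded $K$-theory, Leavitt path algebra}


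\begin{abstract}
Let $\Gamma$ be an abelian group. Hazrat, Li and Preusser proved that every conical $\Gamma$-monoid with an order unit is the monoid of graded finitely generated projective modules over a hereditary $\Gamma$-graded algebra with a weak universal property. Their proof passes through smash products to Bergman's theory of coproducts of rings. We prove the theorem from first principles. A graded module over the algebra attached to a presentation of the monoid is a family of vector spaces with isomorphisms between certain direct sums of them. Gaussian elimination shows that every finitely generated projective comes from an element of the monoid, and a comparison of two eliminations shows that this element is unique. For trivial $\Gamma$ we obtain a short proof of the realisation theorem of Bergman and Dicks.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

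The isomorphism classes of finitely generated projective modules over a ring $R$ form a conical commutative monoid $\V(R)$ with order unit $[R]$. Bergman~\cite{B2} discovered that nothing more can be said in general: every such monoid occurs, over any given field. With the supplement of Bergman and Dicks~\cite{BD} for infinitely generated monoids, the algebra can always be taken to be hereditary and weakly universal. The same methods were later used to compute the monoids of Leavitt path algebras of graphs~\cite{AMP}, separated graphs~\cite{AG} and hypergraphs~\cite{P}.

Hazrat, Li and Preusser~\cite[Theorem~8.1]{HLP} established the graded counterpart. If $M$ is a conical $\Gamma$-monoid with an order unit $i$, then $(M,i)\cong(\V^{\gr}(R),[R])$ for a hereditary, weakly universal $\Gamma$-graded algebra $R$, and one can read from $i$ whether $R$ is strongly graded or a crossed product. They develop graded universal constructions, write the smash products of these as direct limits of ungraded ones, and apply \cite[Theorems~5.1 and~5.2]{B2}. Those two theorems rest in turn on the structure theory of modules over coproducts~\cite{B1}. Heredity is taken from~\cite{BD}. The proofs of the ungraded realisation theorem known to us also depend on~\cite{B1}.

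In this paper we prove the graded theorem in full (Theorem~\ref{main}) without any of these results. We use only linear algebra and basic facts about projective modules. In particular, no coproducts, smash products or normal form theorems are needed.

The idea is as follows. A presentation of $M$ defines an algebra whose graded modules are families of vector spaces, one for each translate of a generator, with a linear isomorphism for each translate of a relation. We call a point of the graph of such an isomorphism a \emph{link}. A finitely generated projective module is determined by finitely many vectors and links. When the links are in echelon form, each of them can be used to eliminate the vectors at one of its two ends. No links remain afterwards, so the module comes from an element of $M$. Two descriptions of one module give two eliminations, which may use opposite ends of some links. We pass from one to the other by reversing one link at a time, and each reversal applies one defining relation of $M$ (Theorem~\ref{core}).

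Several ingredients are borrowed. The algebras are Preusser's Leavitt path algebras of hypergraphs, and their graded monoids were computed in \cite[\S10]{P} with Bergman's results. Realising arbitrary monoids by algebras of this kind goes back to Ara and Goodearl~\cite{AG}, and the argument for weak universality is essentially Bergman's. Freely completing a partial algebra is a classical device (see~\cite{E}), as is Higman's trick of adding generators to make relations linear~\cite{H}. Leading terms are used to study submodules of free modules in Cohn's weak algorithm~\cite{C}, in Lewin's Schreier technique~\cite{L} and in~\cite{B1}. Closest in spirit is Schofield's study of universal localisations of hereditary rings, where two modules that become isomorphic are compared inside a common larger module \cite[Theorem~2.7 and \S4]{S}. What we believe to be new is the direct proof of Theorem~\ref{core}, especially the reversal argument. We work over a field throughout, and do not reprove the results of \cite{B2,HLP} on adjoining isomorphisms to an arbitrary base algebra, since the realisation theorem does not need them.

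Section~\ref{sec2} fixes terminology and proves three routine lemmas. Section~\ref{sec3} introduces the algebras, translates their modules into linear algebra and proves the lifting property behind heredity. Section~\ref{sec4} contains the main argument. The graded $\V$-monoid is computed in Section~\ref{sec5}, the realisation theorems follow in Section~\ref{sec6}, and Section~\ref{sec7} specialises to graphs.

Throughout, $\Gamma$ is an abelian group and $\K$ is a field concentrated in degree zero. Monoids are commutative and $0\in\N$. Modules are unital left modules unless we say otherwise. The rings $R$ and $S$ have an identity (the zero ring is allowed), while $L$ need only have local units. \emph{Hereditary} means left and right hereditary as an ungraded ring.

\section{$\Gamma$-monoids and graded algebras}\label{sec2}

\subsection{$\Gamma$-monoids}

A \emph{$\Gamma$-monoid} is a monoid $M$ on which $\Gamma$ acts by automorphisms $m\mapsto{}^\gamma m$. It is \emph{conical} if a sum of two elements is zero only when both are. Write $m\le n$ if $m$ is a summand of $n$. An element $i$ is an \emph{order unit} if every element lies below a finite sum of translates of $i$, and $(M,i)$ is then a \emph{pointed} $\Gamma$-monoid. The order unit is \emph{strong} if every element lies below a multiple of $i$, and \emph{invariant} if $\Gamma$ fixes it.

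For a set $T$, let $\N T\subseteq\Z T$ be the free monoid and the free abelian group on $T$. The free $\Gamma$-monoid on a set $V$ is $\N(V\times\Gamma)$, where we write $v(\gamma)$ for $(v,\gamma)$ and put ${}^\delta v(\gamma)=v(\gamma+\delta)$. Consider a family $H$ of relations
\begin{equation}\label{rel}
h:\qquad \sum_{p\in I_h}v_p(\gamma_p)=\sum_{q\in J_h}v_q(\gamma_q),
\end{equation}
with pairwise disjoint finite index sets. We denote by $\langle V\mid H\rangle$ the quotient of $\N(V\times\Gamma)$ by these relations and all their translates. The presentation is \emph{proper} if all the sets $I_h$ and $J_h$ are non-empty.

\begin{lemma}\label{proper}
A conical $\Gamma$-monoid $M$ has a proper presentation on any generating family $V$ of non-zero elements.
\end{lemma}

\begin{proof}
By conicality, the surjection $\N(V\times\Gamma)\to M$ sends only $0$ to $0$. Take as relations all pairs of non-zero elements with the same image.
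\end{proof}

\subsection{Non-stable graded $K$-theory}

The shift $X(\gamma)$ of a graded module is given by $X(\gamma)_\delta=X_{\gamma+\delta}$. For a graded ring $L$, the graded isomorphism classes of graded finitely generated projective modules form a $\Gamma$-monoid $\V^{\gr}(L)$ under direct sums and shifts. For a unital graded ring $R$, the class $[R]$ is an order unit. The ring $R$ is \emph{strongly graded} if $R_\gamma R_\delta=R_{\gamma+\delta}$ for all $\gamma,\delta$, or equivalently $1\in R_{-\gamma}R_\gamma$ for all $\gamma$. It is a \emph{crossed product} if every $R_\gamma$ contains a unit. The next lemma is well known (cf.~\cite[\S2]{HLP}).

\begin{lemma}\label{strong}
A graded ring $R$ is strongly graded if and only if the order unit $[R]$ is strong, and is a crossed product if and only if $[R]$ is invariant.
\end{lemma}

\begin{proof}
Graded maps $R(\gamma)\to R^n$ and $R^n\to R(\gamma)$ are right multiplications by a row over $R_{-\gamma}$ and a column over $R_\gamma$, respectively. So $1\in R_{-\gamma}R_\gamma$ if and only if ${}^\gamma[R]\le n[R]$ for some $n$. Since $[R]$ is an order unit, this holds for all $\gamma$ exactly when $[R]$ is strong. Likewise, the graded isomorphisms $R\to R(\gamma)$ are the right multiplications by units lying in $R_\gamma$.
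\end{proof}

\subsection{Full corners}

We need the simplest case of Morita equivalence.

\begin{lemma}\label{corner}
Let $L$ be a graded ring with local units, $e\in L_0$ an idempotent with $LeL=L$, and $R=eLe$.
\begin{enumerate}[\upshape(1)]
\item The functor $X\mapsto eX$ is an equivalence from $L$-modules to $R$-modules. It is also an equivalence on graded modules, and commutes with shifts.
\item For every unital right $L$-module $Q$, multiplication $Qe\otimes_R eL\to Q$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication $Le\otimes_R eX\to X$ is onto, as $X=LeLX=LeX$. It restricts to the isomorphism $R\otimes_R eX\to eX$, so its kernel $K$ satisfies $eK=0$, and $K=LeK=0$. Also $e(Le\otimes_R N)\cong N$ for every $R$-module $N$. Thus $Le\otimes_R-$ is a quasi-inverse, and both functors respect gradings and shifts. Part (2) is the first step with left and right exchanged.
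\end{proof}

\section{Leavitt path algebras and their representations}\label{sec3}

\subsection{The algebra of a presentation}

\begin{deff}\label{algebra}
For a proper presentation \eqref{rel}, let $L(V,H)$ be the $\K$-algebra generated by pairwise orthogonal idempotents $v\in V$ and elements
\[
h_{pq}=v_ph_{pq}v_q,\qquad h_{qp}=v_qh_{qp}v_p\qquad(h\in H,\ p\in I_h,\ q\in J_h),
\]
subject to
\begin{equation}\label{inverse}
\sum_{q\in J_h}h_{pq}h_{qp'}=\delta_{pp'}v_p\quad(p,p'\in I_h),\qquad
\sum_{p\in I_h}h_{qp}h_{pq'}=\delta_{qq'}v_q\quad(q,q'\in J_h).
\end{equation}
It is graded by $\deg v=0$ and $\deg h_{pq}=\gamma_q-\gamma_p=-\deg h_{qp}$.
\end{deff}

In the language of \cite{P,HLP}, this is the Leavitt path algebra of a hypergraph with vertices $V$ and hyperedges $H$, graded by the weight map $h_{pq}\mapsto\gamma_q-\gamma_p$. The finite sums of distinct elements of $V$ are local units. The relations are preserved by the anti-automorphism $*$ which fixes each $v$ and exchanges $h_{pq}$ with $h_{qp}$.

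\subsection{Representations}\label{reps}

Let $T$ be a set, whose elements we call \emph{types}. A \emph{typed space} is a $\K$-vector space $X=\bigoplus_{t\in T}X_t$. Typed subspaces and typed linear maps are those compatible with the decomposition. If $X$ is finite-dimensional, put
\[
\dim X=\sum_{t\in T}(\dim_\K X_t)\,t\in\N T.
\]

Let $\Sigma$ be a set of \emph{sides}, partitioned into pairs $\{\sigma,\bs\}$ called \emph{relations}. Each side $\sigma$ carries a non-empty finite list $(t_1,\dots,t_n)$ of types. We put
\[
|\sigma|=t_1+\dots+t_n,\qquad X^\sigma=X_{t_1}\times\dots\times X_{t_n},
\]
and let $M(T,\Sigma)$ be the quotient of $\N T$ by the relations $|\sigma|=|\bs|$. Typed maps act on $X^\sigma$ coordinatewise.

\begin{deff}
A \emph{representation} of $(T,\Sigma)$ is a typed space $X$ with linear isomorphisms $\theta_\sigma:X^\sigma\to X^{\bs}$, for $\sigma\in\Sigma$, such that $\theta_{\bs}=\theta_\sigma^{-1}$. A \emph{homomorphism} is a typed linear map commuting with all $\theta_\sigma$. A \emph{subrepresentation} is a typed subspace $K$ with $\theta_\sigma(K^\sigma)\subseteq K^{\bs}$ for all $\sigma$.
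\end{deff}

Given a proper presentation, take $T=V\times\Gamma$ and one relation for each $(h,\delta)\in H\times\Gamma$, with sides $(v_p(\gamma_p+\delta))_{p\in I_h}$ and $(v_q(\gamma_q+\delta))_{q\in J_h}$. Then $M(T,\Sigma)=\langle V\mid H\rangle$. A graded $L(V,H)$-module $X$ is a typed space with
\[
X_{v(\gamma)}=vX_{-\gamma}.
\]
The element $h_{pq}$ maps $X_{v_q(\gamma_q+\delta)}$ to $X_{v_p(\gamma_p+\delta)}$, and $h_{qp}$ maps in the other direction. The relations \eqref{inverse} say precisely that the matrices $(h_{pq})$ and $(h_{qp})$ act as mutually inverse maps, for every $\delta$. Hence \emph{graded $L(V,H)$-modules are the same as representations of $(T,\Sigma)$}. Replacing $\Gamma$ by the trivial group describes the ungraded modules as representations too, with $T=V$.

\subsection{Heredity}

The following argument is familiar from representations of quivers.

\begin{prop}\label{hered}
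Every subrepresentation $K$ of a projective representation $P$ is projective.
\end{prop}

\begin{proof}
Let $f:K\to W'$ and $g:W\to W'$ be homomorphisms, with $g$ onto. Write $P=K\oplus C$ as typed spaces and select one side $\sigma$ of each relation. On $P$, the map $\theta_\sigma$ has the form
\[
(x,c)\longmapsto(\theta_\sigma x+d_\sigma c,\ \tau_\sigma c),
\]
where $\tau_\sigma:C^\sigma\to C^{\bs}$ is bijective. Choose a linear map $\tilde d_\sigma:C^\sigma\to W^{\bs}$ with $g\tilde d_\sigma=fd_\sigma$. The maps
\[
(w,c)\longmapsto(\theta_\sigma w+\tilde d_\sigma c,\ \tau_\sigma c),\qquad
(w',c)\longmapsto(\theta_\sigma w'+fd_\sigma c,\ \tau_\sigma c)
\]
are bijective, so they make $W\oplus C$ and $W'\oplus C$ representations. Both $f\oplus1:P\to W'\oplus C$ and $g\oplus1:W\oplus C\to W'\oplus C$ are homomorphisms, and the second is onto. Lift the first to $u:P\to W\oplus C$. Then $u(K)\subseteq W$ and $gu|_K=f$.
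\end{proof}

\section{Free representations}\label{sec4}

In this section $(T,\Sigma)$ is arbitrary, as in \S\ref{reps}.

\subsection{Links and frames}

A \emph{link} of a representation $X$ on the relation $\{\sigma,\bs\}$ consists of two tuples $\xi\in X^\sigma$ and $\eta\in X^{\bs}$ with $\eta=\theta_\sigma\xi$. The tuples are its \emph{ends}, and their coordinates are its \emph{entries}. For an end $\xi$ on the side $\sigma$ we write $|\xi|=|\sigma|$. The links on one relation form a vector space, and $\Lambda(X)$ denotes the direct sum of these spaces over all relations. A typed linear map to a representation $W$ \emph{respects} a link if applying it to the entries gives a link of $W$.

\begin{deff}
A \emph{frame} of $X$ is a pair $(Y,Z)$, where $Y$ is a typed subspace generating $X$ as a representation and $Z$ is a set of links with entries in $Y$, such that every typed linear map from $Y$ to a representation which respects $Z$ extends to a homomorphism on $X$. The frame is \emph{finite} if $Y$ is finite-dimensional and $Z$ is finite. We call $X$ \emph{free on $U$} if $(U,\emptyset)$ is a frame.
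\end{deff}

The extension is unique because $Y$ generates $X$. In particular, a representation free on $U$ is unique up to an isomorphism fixing $U$. In a frame, $Z$ may be replaced by any set of links with the same span in $\Lambda(X)$.

\begin{lemma}\label{frames}
Let $F$ be free on a finite-dimensional typed subspace $U$.
\begin{enumerate}[\upshape(1)]
\item Every finite-dimensional subspace of $F$ lies in $Y$ for some finite frame $(Y,Z)$.
\item Every direct summand of $F$ has a finite frame.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a frame $(Y,Z)$ and $\xi\in Y^\sigma$, add the link $(\xi,\theta_\sigma\xi)$ to $Z$ and its entries to $Y$. The result is again a frame, because two maps which respect this link and agree on $\xi$ also agree on $\theta_\sigma\xi$. Start from $(U,\emptyset)$. Since $U$ generates $F$, finitely many such steps bring any finite set of vectors into $Y$.

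(2) Let $\pi$ be an idempotent endomorphism of $F$, and choose a finite frame $(Y,Z)$ with $U+\pi U\subseteq Y$. We show that $(\pi Y,\pi Z)$ is a frame of $\pi F$. Certainly $\pi Y$ generates $\pi F$. If $f:\pi Y\to W$ respects $\pi Z$, then $f\pi:Y\to W$ respects $Z$ and so extends to a homomorphism $g:F\to W$. For $u\in U$ we have $g(\pi u)=f(\pi^2u)=g(u)$, whence $g\pi=g$. Thus $g(\pi y)=g(y)=f(\pi y)$ for $y\in Y$, and $g|_{\pi F}$ extends $f$.
\end{proof}

\subsection{Triangular sets of links}

To \emph{orient} a link $z$ is to call one end its \emph{head} $z^+$ and the other its \emph{tail} $z^-$.

\begin{deff}
Let $U$ be a typed subspace of $X$. A totally ordered set $Z$ of oriented links is \emph{triangular over $U$} if, for each $z\in Z$, the entries of $z^+$ are linearly independent modulo the subspace $D_z$ spanned by $U$, the entries of $z^-$, and the entries of all links preceding $z$.
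\end{deff}

In a triangular set, the entries of all the heads taken together are linearly independent.

\begin{lemma}\label{free}
For every typed space $U$ there is a representation $F$ free on $U$, and $\Lambda(F)$ has a basis $B$ of links which is triangular over $U$.
\end{lemma}

\begin{proof}
We construct typed spaces $U=U_0\subseteq U_1\subseteq\cdots$, with subspaces $A_{n,\sigma}\subseteq U_n^\sigma$ and mutually inverse isomorphisms $\theta_\sigma:A_{n,\sigma}\to A_{n,\bs}$. Start with $A_{0,\sigma}=0$.

Given stage $n$, choose for each side $\sigma$ a basis of a complement of $A_{n,\sigma}$ in $U_n^\sigma$. For each chosen tuple $\xi$, adjoin to $U_n$ one new basis vector for each term in the list of $\bs$, of that type. These vectors form a tuple $\eta$, and we declare $\theta_\sigma\xi=\eta$ and $\theta_{\bs}\eta=\xi$. Let $U_{n+1}$ be the resulting space. Since the lists are non-empty, the new tuples on any side $\sigma$ are linearly independent modulo $U_n^\sigma$. Let $A_{n+1,\sigma}$ be the span of these tuples and $U_n^\sigma$. The declarations match a basis of $A_{n+1,\sigma}$ modulo $A_{n,\sigma}$ with a basis of $A_{n+1,\bs}$ modulo $A_{n,\bs}$, so they extend $\theta_\sigma$ to an isomorphism as required.

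The union $F=\bigcup_nU_n$ is a representation generated by $U$. Let $B$ be the set of declared links $(\xi,\eta)$. Their ends on a side $\sigma$ form a basis of $F^\sigma$, so $B$ is a basis of $\Lambda(F)$. Take $\eta$ as the head, and order $B$ by stages, using any total order within a stage. The entries of a head are new basis vectors, not involved in $U$, in its tail or in any earlier link. So $B$ is triangular over $U$.

Finally, a typed linear map $f:U\to W$ extends stage by stage by the rule $f(\eta)=\theta_\sigma f(\xi)$. The extension respects $B$, hence all links, and is therefore a homomorphism.
\end{proof}

For a non-zero link $z$ of $F$, the \emph{leading term} $\ell(z)$ is the largest element of $B$ occurring in $z$. It lies on the same relation as $z$. By Gaussian elimination, any finite set of links has the same span as a finite set of non-zero links with distinct leading terms.

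\begin{lemma}\label{echelon}
A set of non-zero links of $F$ with distinct leading terms is triangular over $U$, when the links are ordered and oriented as their leading terms are.
\end{lemma}

\begin{proof}
Let $z$ be in the set and $b=\ell(z)$. Then $z$ is $\lambda b$, with $\lambda\ne0$, plus a combination of elements of $B$ preceding $b$. The links preceding $z$ involve only elements of $B$ preceding $b$. Hence $D_z\subseteq D_b$, and $z^+\equiv\lambda b^+$ entrywise modulo $D_b$. The entries of $b^+$ are independent modulo $D_b$, so those of $z^+$ are independent modulo $D_z$.
\end{proof}

\begin{lemma}[Elimination]\label{elim}
Let $(Y,Z)$ be a finite frame of a representation $X$, with $Z$ triangular over $U\subseteq Y$. Then $X$ is free on a typed subspace $Y'$ with $U\subseteq Y'\subseteq Y$ and
\[
\dim Y=\dim Y'+\sum_{z\in Z}|z^+|.
\]
If $U$ generates $X$, then $Y'=U$.
\end{lemma}

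\begin{proof}
If $Z$ is empty, take $Y'=Y$. Otherwise let $z$ be the last link. By triangularity, the span of the entries of $z^+$ has a typed complement $Y_1$ in $Y$ containing $D_z$, and $\dim Y=\dim Y_1+|z^+|$. The space $Y_1$ generates $X$, since $z^+=\theta_\sigma z^-$ for a side $\sigma$. Any typed linear map $f$ from $Y_1$ to a representation extends to $Y$ so as to respect $z$, by the rule $f(z^+)=\theta_\sigma f(z^-)$. Thus $(Y_1,Z\setminus\{z\})$ is a frame, and we conclude by induction.

For the last assertion, a typed projection of $Y'$ with kernel $U$ extends to an endomorphism of $X$. If $U$ generates $X$, this endomorphism is zero, so $Y'=U$.
\end{proof}

\subsection{Summands and isomorphisms}

We can now prove the result on which the paper rests.

\begin{thm}\label{core}
Let $F$ be free on a finite-dimensional typed subspace $U$.
\begin{enumerate}[\upshape(1)]
\item Every direct summand of $F$ is free on a finite-dimensional typed subspace.
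\item If $F$ is also free on a finite-dimensional typed subspace $U'$, then $\dim U$ and $\dim U'$ have the same image in $M(T,\Sigma)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The summand has a finite frame $(Y,Z)$ by Lemma~\ref{frames}. We may assume that the links in $Z$, viewed in $F$, are non-zero with distinct leading terms. By Lemma~\ref{echelon}, $Z$ is triangular over $U$, hence over $0$. Now apply Lemma~\ref{elim}.

(2) Lemma~\ref{free}, applied to $U$ and to $U'$, gives two bases $B,B'$ of $\Lambda(F)$, with leading terms $\ell,\ell'$. By Lemma~\ref{frames} there is a finite frame $(Y,Z)$ with $U+U'\subseteq Y$. We may assume that $Z=\{z_1,\dots,z_n\}$ with $\ell(z_1)<\dots<\ell(z_n)$.

We can also make the $\ell'(z_j)$ distinct; this is the usual choice of a basis adapted to two flags. For $m=2,\dots,n$ in turn, as long as $\ell'(z_m)=\ell'(z_j)$ for some $j<m$, subtract from $z_m$ the multiple of $z_j$ that cancels this term. The two links lie on the same relation, $\ell(z_m)$ is unchanged and $\ell'(z_m)$ decreases. The process stops because only finitely many elements of $B'$ occur in the span of $Z$.

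By Lemma~\ref{echelon}, $Z$ is now triangular in two ways: over $U$, in the order $z_1,\dots,z_n$ and with heads $\eta_j$, say; and over $U'$, in some other order and with heads $\eta'_j$. For $0\le m\le n$ put
\[
a_m=\dim Y-\sum_{j\le m}|\eta'_j|-\sum_{j>m}|\eta_j|\ \in\Z T.
\]
Lemma~\ref{elim} gives $a_0=\dim U$ and $a_n=\dim U'$. It suffices to show, for each $m\geq1$, that either $a_{m-1}=a_m$, or both lie in $\N T$ and differ by one application of a defining relation.

If $\eta_m$ and $\eta'_m$ lie on the same side, then $a_{m-1}=a_m$. Otherwise they are the two ends of $z_m$. We claim that the entries of
\[
\eta'_1,\ \dots,\ \eta'_m,\ \eta_m,\ \dots,\ \eta_n
\]
are linearly independent. Let $D$ be spanned by the entries of $z_1,\dots,z_{m-1}$ and of $\eta'_m$. The entries of $\eta'_1,\dots,\eta'_m$ lie in $D$, and are independent by the second triangularity. For the first triangularity $\eta'_m$ is the tail of $z_m$, so the entries of $\eta_m,\dots,\eta_n$ are independent modulo $D$. This proves the claim.

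All these entries lie in $Y$. Counting them type by type, we get
\[
c:=\dim Y-\sum_{j\le m}|\eta'_j|-\sum_{j\ge m}|\eta_j|\ \in\N T.
\]
Now $a_{m-1}=c+|\eta'_m|$ and $a_m=c+|\eta_m|$, and $|\eta'_m|=|\eta_m|$ is a defining relation of $M(T,\Sigma)$.
\end{proof}

\begin{rmk}
The essential point is that $c$ has no negative coefficient. The two dimension counts alone would give equality only in the group completion of $M(T,\Sigma)$.
\end{rmk}

\section{The graded $\V$-monoid of a presentation}\label{sec5}

\begin{thm}[{cf.~\cite[\S10]{P}}]\label{vmonoid}
Let $\langle V\mid H\rangle$ be a proper presentation and $L=L(V,H)$. Then $v(\gamma)\mapsto[Lv(\gamma)]$ defines an isomorphism of $\Gamma$-monoids $\langle V\mid H\rangle\to\V^{\gr}(L)$.
\end{thm}

\begin{proof}
By \eqref{inverse}, right multiplication by the matrix $(h_{pq})$ is a graded isomorphism $\bigoplus_pLv_p(\gamma_p)\to\bigoplus_qLv_q(\gamma_q)$. So the map is a well-defined homomorphism of $\Gamma$-monoids.

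For $a=\sum_jv_j(\gamma_j)\in\N(V\times\Gamma)$ put $P_a=\bigoplus_jLv_j(\gamma_j)$. Graded maps $Lv(\gamma)\to X$ correspond naturally to elements of $vX_{-\gamma}=X_{v(\gamma)}$. Under the identification of \S\ref{reps}, $P_a$ therefore has the universal property of the free representation on a typed space of dimension $a$, and is isomorphic to it. Every graded finitely generated projective module is a summand of some $P_a$, so it is isomorphic to some $P_b$ by Theorem~\ref{core}(1). If $P_a\cong P_b$, then $a=b$ in $\langle V\mid H\rangle$ by Theorem~\ref{core}(2).
\end{proof}

\section{Realisation of $\Gamma$-monoids by graded algebras}\label{sec6}

Let $R$ be a graded $\K$-algebra and $\phi:(M,i)\to(\V^{\gr}(R),[R])$ an isomorphism of pointed $\Gamma$-monoids. We call $(R,\phi)$ \emph{weakly universal} if, for every graded $\K$-algebra $S$ and every homomorphism $\psi:(M,i)\to(\V^{\gr}(S),[S])$ of pointed $\Gamma$-monoids, there is a unital graded $\K$-algebra homomorphism $R\to S$ such that $\psi=(S\otimes_R-)\circ\phi$.

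\begin{prop}\label{realise}
Let $M=\langle V\mid H\rangle$ be a proper presentation, and let $V_0\subseteq V$ be a finite set such that $i=\sum_{v\in V_0}v(0)$ is an order unit of $M$. Put
\[
L=L(V,H),\qquad e=\sum_{v\in V_0}v\in L,\qquad R=eLe.
\]
Then $\phi(v(\gamma))=[eLv(\gamma)]$ defines an isomorphism $\phi:(M,i)\to(\V^{\gr}(R),[R])$, the ring $R$ is hereditary, and $(R,\phi)$ is weakly universal.
\end{prop}

\begin{proof}
Since $i$ is an order unit, Theorem~\ref{vmonoid} shows that each $Lv$ is a summand of a finite sum of shifts of $Le$. Hence $Lv\subseteq LeL$, and $LeL=L$. By Theorem~\ref{vmonoid} and Lemma~\ref{corner}(1), $\phi$ is an isomorphism of $\Gamma$-monoids, and $\phi(i)=[eLe]=[R]$.

Ungraded $L$-modules are representations, so submodules of projective $L$-modules are projective by Proposition~\ref{hered}. By Lemma~\ref{corner}(1) the same holds over $R$, which is thus left hereditary. The anti-automorphism $*$ fixes $e$, so $R\cong R^{\mathrm{op}}$ is right hereditary as well.

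Now let $S$ and $\psi$ be given. Choose graded $S$-modules $Q_v$ with $[Q_v]=\psi(v(0))$, and for each $h\in H$ a graded isomorphism
\[
\bigoplus_{p\in I_h}Q_{v_p}(\gamma_p)\longrightarrow\bigoplus_{q\in J_h}Q_{v_q}(\gamma_q).
\]
Write $S$-linear maps on the right. The components of this isomorphism and of its inverse are maps $Q_{v_p}\to Q_{v_q}$ and $Q_{v_q}\to Q_{v_p}$, of degrees $\gamma_q-\gamma_p$ and $\gamma_p-\gamma_q$, which satisfy \eqref{inverse}. They make $Q=\bigoplus_{v\in V}Q_v$ a graded $(S,L)$-bimodule with $Qv=Q_v$.

As $[Qe]=\psi(i)=[S]$, we may identify $Qe$ with $S$ as a graded left $S$-module. The right action of $R$ on $Qe$ is then multiplication through the unital graded $\K$-algebra homomorphism $R\to S$, $r\mapsto1\cdot r$. By Lemma~\ref{corner}(2),
\[
S\otimes_ReLv=Qe\otimes_ReLv\cong Qv=Q_v
\]
as graded $S$-modules. So $(S\otimes_R-)\circ\phi$ and $\psi$ agree on the generators of the $\Gamma$-monoid $M$, and are equal.
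\end{proof}

\begin{thm}[{\cite[Theorem~8.1]{HLP}}]\label{main}
For every conical $\Gamma$-monoid $M$ with an order unit $i$, there are a hereditary $\Gamma$-graded $\K$-algebra $R$ and an isomorphism of pointed $\Gamma$-monoids
\[
\phi:(M,i)\longrightarrow(\V^{\gr}(R),[R])
\]
such that $(R,\phi)$ is weakly universal. Moreover,
\begin{enumerate}[\upshape(1)]
\item $R$ is strongly graded precisely when $i$ is strong;
\item $R$ is a crossed product precisely when $i$ is invariant.
\end{enumerate}
\end{thm}

\begin{proof}
If $i=0$, then $M=0$ by conicality, and we take $R=0$. Otherwise Lemma~\ref{proper} gives a proper presentation of $M$ with $V=M\setminus\{0\}$. Apply Proposition~\ref{realise} with $V_0=\{i\}$. Statements (1) and (2) follow from Lemma~\ref{strong}.
\end{proof}

For trivial $\Gamma$ this is the theorem of Bergman and Dicks. The companion result for finitely generated monoids follows in the same way.

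\begin{thm}[{\cite[Theorem~8.2]{HLP}}]
If $i$ is the sum of a finite generating family of the $\Gamma$-monoid $M$, then the algebra $R$ in Theorem~\ref{main} can be chosen to be a unital Leavitt path algebra of a hypergraph, graded by a weight map.
\end{thm}

\begin{proof}
Let $V$ be this family with its zero members removed. Apply Lemma~\ref{proper}, and then Proposition~\ref{realise} with $V_0=V$. Here $e=1$, so $R=L(V,H)$.
\end{proof}

\section{Application to graphs}\label{sec7}

Let $E$ be a finite graph and $\Gamma=\Z$. The talented monoid $T_E$ has the proper presentation with generators $E^0$ and relations
\[
v(0)=\sum_{x\in s^{-1}(v)}r(x)(1)\qquad(v\in E^0\text{ not a sink}).
\]
For this presentation, \eqref{inverse} becomes the Cuntz--Krieger relations, and Definition~\ref{algebra} gives the Leavitt path algebra $L_\K(E)$ with its standard grading. Proposition~\ref{realise} with $V_0=E^0$ therefore yields the following.

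\begin{cor}
We have $T_E\cong\V^{\gr}(L_\K(E))$. For any $\Z$-graded $\K$-algebra $S$, every $\Z$-monoid homomorphism $T_E\to\V^{\gr}(S)$ sending $\sum_{v\in E^0}v(0)$ to $[S]$ is induced by a unital graded $\K$-algebra homomorphism $L_\K(E)\to S$.
\end{cor}

The isomorphism is due to Ara, Hazrat, Li and Sims~\cite{AHLS}. The lifting property was proved by Arnone~\cite{A} and Va\v{s}~\cite{Vas} when $S$ is a Leavitt path algebra, and in \cite[\S9]{HLP} in general.

\begin{thebibliography}{99}

\bibitem{AG} P. Ara, K. R. Goodearl, \emph{Leavitt path algebras of separated graphs}, J. Reine Angew. Math. \textbf{669} (2012), 165--224.

\bibitem{AHLS} P. Ara, R. Hazrat, H. Li, A. Sims, \emph{Graded Steinberg algebras and their representations}, Algebra Number Theory \textbf{12} (2018), 131--172.

\bibitem{AMP} P. Ara, M. A. Moreno, E. Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory \textbf{10} (2007), 157--178.

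\bibitem{A} G. Arnone, \emph{Lifting morphisms between graded Grothendieck groups of Leavitt path algebras}, J. Algebra \textbf{631} (2023), 804--829.

\bibitem{B1} G. M. Bergman, \emph{Modules over coproducts of rings}, Trans. Amer. Math. Soc. \textbf{200} (1974), 1--32.

\bibitem{B2} G. M. Bergman, \emph{Coproducts and some universal ring constructions}, Trans. Amer. Math. Soc. \textbf{200} (1974), 33--88.

\bibitem{BD} G. M. Bergman, W. Dicks, \emph{Universal derivations and universal ring constructions}, Pacific J. Math. \textbf{79} (1978), 293--337.

\bibitem{C} P. M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{E} T. Evans, \emph{On multiplicative systems defined by generators and relations. I. Normal form theorems}, Proc. Cambridge Philos. Soc. \textbf{47} (1951), 637--649.

\bibitem{HLP} R. Hazrat, H. Li, R. Preusser, \emph{Bergman algebras: The graded universal algebra constructions}, arXiv:2403.01703.

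\bibitem{H} G. Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.

\bibitem{L} J. Lewin, \emph{Free modules over free algebras and free group algebras: the Schreier technique}, Trans. Amer. Math. Soc. \textbf{145} (1969), 455--465.

\bibitem{P} R. Preusser, \emph{Leavitt path algebras of hypergraphs}, arXiv:1902.08719.

\bibitem{S} A. Schofield, \emph{Universal localisations of hereditary rings}, arXiv:0708.0257.

\bibitem{Vas} L. Va\v{s}, \emph{The functor $K_0^{\gr}$ is full and only weakly faithful}, Algebr. Represent. Theory \textbf{26} (2023).

\end{thebibliography}

\end{document}
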